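\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\su}{\underline s}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\cB}{\mathcal B}

\begin{document}
\title{Sharp moment and smoothness conditions in the CLT for differences of eigenvalue statistics of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
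\maketitle

\begin{abstract}
We prove a central limit theorem for the difference between a linear spectral statistic of a large sample covariance matrix and the same statistic of a principal minor. The population covariance only has to be bounded. The entries satisfy a Lindeberg condition for their fourth moments, and the test function has two derivatives in $L^r$ for some $r>1$. These conditions are sharp. The Lindeberg condition is necessary, and even for Gaussian data the theorem fails in $W^{2,1}$ and in every H\"older class $C^{1,\gamma}$ with $\gamma<1$. Inside the bulk of the spectrum, $3/2+\epsilon$ derivatives in $L^1$ are enough.
\end{abstract}

\noindent AMS subject classification: 60B20, 60F05

\noindent Keywords and phrases: central limit theorem, linear spectral statistic, sample covariance matrix, spectral shift function

\section{Introduction}
Consider the sample covariance matrix
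\[
\hat\Sigma_n=\tfrac1n\Sigma_n^{1/2}\mathbf X_n\mathbf X_n^*\Sigma_n^{1/2},
\]
where $\mathbf X_n=(x_{ij})$ is a $p\times n$ array of independent standardized variables and $\Sigma_n\ge0$ is deterministic. When $p$ grows with $n$, its spectrum is described to first order by the law of Mar\v cenko and Pastur \cite{MP}. Bai and Silverstein \cite{BS04} showed that $\tr f(\hat\Sigma_n)$ has Gaussian fluctuations of order one for analytic $f$. Their hypotheses on the fourth cumulant and on $f$ were relaxed in \cite{PZ,Sh,NY}. Statistics weighted by eigenvectors are treated in \cite{Ya,LLW}.

Let $\hat\Sigma_n^{(-q)}$ be the minor without row and column $q$. The difference $\tr f(\hat\Sigma_n)-\tr f(\hat\Sigma_n^{(-q)})$ fluctuates on the much smaller scale $n^{-1/2}$. Erd\H os and Schr\"oder \cite{ES} found this effect for Wigner matrices with moments of all orders. Their test functions include $H^2=W^{2,2}$ and $|x-E|$. For sample covariance matrices we know of two such theorems for a class of test functions. Cipolloni and Erd\H os \cite{CE} allow $f\in H^2$, but need $\Sigma_n=I$, i.i.d.\ entries with all moments, and $p/n$ either equal to $1$ or bounded away from it. D\"ornemann and Dette \cite{DD} allow a general $\Sigma_n$, but need analytic $f$, five moments and several convergence assumptions on $\Sigma_n$. They name the fourth moment and less smooth test functions as possible extensions.

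In this paper we obtain both extensions at once and show where they end. Theorem \ref{main} covers every bounded $\Sigma_n$, every bounded ratio $p/n$, four moments, and $f\in W^{2,r}$ with $r>1$. It contains the convergence in distribution of both \cite{CE} and \cite{DD}. For $\Sigma_n=I$ the limiting variance involves only $f'$, so one might expect $f\in C^1$ to be enough in general. Theorem \ref{sharp} disproves this and identifies all Sobolev spaces in which the CLT holds. The counterexamples have eigenvalues outside the bulk, and Theorem \ref{bulk} shows that less smoothness is needed inside it.

The proof does not use the anisotropic local laws of \cite{KY,FMPW,MM}. Instead we start from the deterministic equivalent of $\hat\Sigma_n$ and insert the observations one at a time. This is a discrete version of the method of characteristics \cite{vSW}, which is applied to covariance matrices in continuous time in \cite{MM}. It yields a martingale approximation of the spectral shift function. The error has no logarithmic loss, and the argument needs neither truncation nor regularity of the spectrum.

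\section{Differences of linear spectral statistics under minimal conditions}
We write $F^A$ for the empirical spectral distribution of $A$, and put $y_n=p/n$, $H_n=F^{\Sigma_n}$ and $H_{nq}=F^{\Sigma_n^{(-q)}}$. Let $F^{y,H}$ be the generalized Mar\v cenko--Pastur law. The Stieltjes transform $\su$ of $(1-y_n)\delta_0+y_nF^{y_n,H_n}$ is, for $z\in\C^+$, the unique solution in $\C^+$ of
\begin{equation}\label{MPeq}
z=-\frac1{\su}+y_n\int\frac{t\,dH_n(t)}{1+t\su}.
\end{equation}
As in \cite{DD}, we study $X_n(f,q)=\sqrt n\int f\,dG_{n,q}$, where
\[
G_{n,q}=p\big(F^{\hat\Sigma_n}-F^{y_n,H_n}\big)-(p-1)\big(F^{\hat\Sigma_n^{(-q)}}-F^{(p-1)/n,H_{nq}}\big).
\]
Our assumptions are the following.
\begin{enumerate}[label=(A\arabic*)]
\item The $x_{ij}=x_{ij}^{(n)}$ are independent with $\E x_{ij}=0$, $\E|x_{ij}|^2=1$, $\E x_{ij}^2=\alpha$ and $\E|x_{ij}|^4=\nu_4$, for constants $\alpha$ and $\nu_4$.
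\item The sequences $p/n$ and $\|\Sigma_n\|$ are bounded, and $p\ge2$.
\item For every $\epsilon>0$, \ $\max_i\frac1n\sum_{j}\E\big[|x_{ij}|^4\,1(|x_{ij}|>\epsilon n^{1/4})\big]\to0$.
\end{enumerate}
To describe the covariance, let $z\in\C\setminus\R$ and
\[
\mathbf H=(I+\su\Sigma_n)^{-1},\qquad A(z)=\su\,\Sigma_n\mathbf H,\qquad
B_q(z)=\su\,\frac{\Sigma_n^{1/2}\mathbf He_qe_q^\top\mathbf H\Sigma_n^{1/2}}{\mathbf H_{qq}} .
\]
With $A_l=A(z_l)$, $B_l=B_{q_l}(z_l)$, $a=\frac1n\tr A_1A_2$ and $\tilde a=\frac{|\alpha|^2}n\tr A_1A_2^\top$, we set
\begin{align}
\Gamma_n(z_1,z_2)&=\frac{\tr B_1B_2}{1-a}+\frac{|\alpha|^2\tr B_1B_2^\top}{1-\tilde a}+(\nu_4-2-|\alpha|^2)\sum_i(B_1)_{ii}(B_2)_{ii},\label{Gamma}\\
(V_n^\eta)_{12}&=\frac1{2\pi^2}\iint f_1'(s)f_2'(t)\re\big[\Gamma_n(s+i\eta,t-i\eta)-\Gamma_n(s+i\eta,t+i\eta)\big]\,ds\,dt .\label{Veta}
\end{align}
For pairs $(f_1,q_1),\dots,(f_m,q_m)$, the other entries of the $m\times m$ matrix $V_n^\eta$ are defined in the same way. Test functions are real and only matter near the interval
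\begin{equation}\label{interval}
\Big[\liminf_n\lambda_{\min}(\Sigma_n)(1-\sqrt{y_n})_+^2,\ \limsup_n\|\Sigma_n\|(1+\sqrt{y_n})^2\Big].
\end{equation}
In \eqref{Veta} they are multiplied by a fixed smooth cutoff equal to one near this interval.

\begin{theorem}\label{main}
Assume (A1)--(A3). Let $f_1,\dots,f_m$ belong to $W^{2,r}$, for some $r>1$, on an open interval containing \eqref{interval}. Let the indices $q_l\le p$ depend arbitrarily on $n$. Then $V_n=\lim_{\eta\downarrow0}V_n^\eta$ exists uniformly in $n$ and is bounded. The bounded Lipschitz distance between the law of
\[
\big(X_n(f_1,q_1),\dots,X_n(f_m,q_m)\big)
\]
and $\mathcal N_m(0,V_n)$ tends to zero.
\end{theorem}

\begin{theorem}\label{sharp}
The conditions of Theorem \ref{main} are sharp in the following sense.
\begin{enumerate}[label=(\alph*)]
\item Assume (A1), (A2), $\Sigma_n=I$ and $f(x)=x$. If $X_n(f,q_n)$ converges in law to $\mathcal N(0,\nu_4-1)$ for every sequence $(q_n)$, then (A3) holds.
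\item Let the entries be real Gaussian and $p=\lfloor n/2\rfloor$. There are matrices $I\le\Sigma_n\le5I$ with $H_n\to\delta_1$ and the following property. For every modulus of continuity $\varpi$ with $\varpi(t)/t\to\infty$ as $t\downarrow0$, there is $f\in C^1(\R)$ such that $f'$ has modulus $\varpi$ and $(X_n(f,1))_n$ is not tight.
\item For the same entries and dimensions, there are $0\le\Sigma_n\le4I$ and $f\in W^{2,1}_{\rm loc}(\R)$ such that $(X_n(f,1))_n$ is not tight.
\end{enumerate}
\end{theorem}

Take $\varpi(t)=t\log(e/t)$ near zero in (b). It follows that, for $1\le r\le\infty$, \emph{the CLT holds for all $f\in W^{s,r}_{\rm loc}$ under (A1)--(A3) if and only if $s>2$, or $s=2$ and $r>1$.}

We call a bounded open interval $\cB$ a \emph{bulk interval} if $y_nx\,F^{y_n,H_n}(dx)\ge c\,dx$ on $\cB$ for some $c>0$ and all $n$.

\begin{theorem}\label{bulk}
Theorem \ref{main} remains true if one adds to each $f_l$ an absolutely continuous function whose derivative $g$ has compact support in a bulk interval and satisfies $\|g(\cdot+t)-g\|_{1}\le C|t|^s$ for some $s>1/2$.
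\end{theorem}

\begin{remark}
We compare these statements with earlier work.
\begin{enumerate}
\item Condition (A3) holds if the $|x_{ij}|^4$ are uniformly integrable. This includes identically distributed entries with four moments, and the bounded fifth moments of \cite{DD}. If $\Gamma_n$ converges pointwise, then $V_n$ converges and Theorem \ref{main} is an ordinary weak limit.
\item Suppose that $\alpha=0$, or that $\alpha=1$ and $\Sigma_n$ is real. Then the first two terms of \eqref{Gamma} give the Gaussian part of the kernel in \cite{DD}. The third term differs from the one in the arXiv version of \cite{DD} when $\Sigma_n$ is not diagonal. There the Hadamard product is formed with $\Sigma_n$ on one side, whereas $\Sigma_n^{1/2}$ is needed on both sides. For example, with real data and $f(x)=x$, the exact variance is $2(\Sigma_n)_{qq}^2+(\nu_4-3)\sum_i(\Sigma_n^{1/2})_{qi}^4$, in agreement with \eqref{Gamma}.
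\item We do not obtain the rates for moments that \cite{CE} prove under their stronger assumptions. We also leave open whether $H^1$ suffices for $\Sigma_n=I$, and what the threshold is when one centres at the expectation.
\end{enumerate}
\end{remark}

\section{Special cases}
For $\Sigma_n=I$ the covariance is explicit. Let $\mu_y$ be the semicircle law on $[(1-\sqrt y)^2,(1+\sqrt y)^2]$.

\begin{corollary}\label{null}
Assume (A1) and (A3), with $\alpha=\kappa-1$ and $\kappa\in\{1,2\}$. Let $\Sigma_n=I$ and $p/n\to y\in(0,\infty)$. For fixed indices and functions as in Theorem \ref{main} or \ref{bulk}, the $X_n(f_l,q_l)$ converge jointly to centred Gaussian variables. These are independent for different indices, and for $q_1=q_2$ their covariance is
\begin{equation}\label{nullcov}
\kappa\int f_1'f_2'\,d\mu_y+(\nu_4-\kappa-1)\int f_1'\,d\mu_y\int f_2'\,d\mu_y .
\end{equation}
\end{corollary}
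\begin{proof}
Here $A=uI$ and $B_q=ue_qe_q^\top$ with $u=\su/(1+\su)$. By \eqref{MPeq}, $z=-1/u+1+y_n-y_nu$. So $u$ is the Stieltjes transform of $\mu_{y_n}$, and
\[
\frac{u_1u_2}{1-y_nu_1u_2}=\frac{u_1-u_2}{z_1-z_2}=\int\frac{d\mu_{y_n}(x)}{(x-z_1)(x-z_2)} .
\]
Hence \eqref{Veta} equals \eqref{nullcov}, with $y_n$ for $y$ and with $f_l'$ replaced by its Poisson integral at height $\eta$. Both classes have $f_l'\in L^2$, so we may let $\eta\to0$ and $n\to\infty$.
\end{proof}

For $E$ inside the support of $\mu_y$, this covers $f(x)=|x-E|^\gamma$ for all $\gamma>1/2$. These are exactly the positive exponents for which \eqref{nullcov} is finite. The case $\gamma=1$ is the covariance analogue of the CLT for rectangular Young diagrams in \cite{ES}. Theorem \ref{bulk} gives that case at bulk points of a general $\Sigma_n$ as well.

\section{Proofs}
\subsection{Preliminaries}
We drop the index $n$ from $\Sigma_n$ and rescale so that $\|\Sigma\|\le1$. The notation $\lesssim$ hides constants that do not depend on $n$, $q$, $j$ or $z$. We use $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and trace norms, and $\|\cdot\|_{[k]}$ for the norm in $L^k(\PR)$. The columns of $\mathbf X_n$ are $\mathbf x_j$, and $\E_j$ is the expectation given $\mathbf x_1,\dots,\mathbf x_j$.

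For a column $x$ and deterministic matrices $C,C'$,
\begin{equation}\label{quad}
\E(x^*Cx-\tr C)(x^*C'x-\tr C')=\tr CC'+|\alpha|^2\tr CC'^\top+(\nu_4-2-|\alpha|^2)\sum_iC_{ii}C'_{ii}.
\end{equation}
The forms $x^*Cx$, $x^\top Cx$ and $x^*C\bar x$ have variances $\lesssim\|C\|_F^2$. Burkholder's inequality gives, with four moments only,
\begin{equation}\label{off}
\|w^*x\|_{[4]}\lesssim\|w\|,\qquad\Big\|\sum_{i\ne k}\bar x_iC_{ik}x_k\Big\|_{[4]}\lesssim\|C\|_F .
\end{equation}

For $z=E+i\eta\in\C^+$ put
\[
b=-z\su(z),\qquad\iota=-\im b\ge0,\qquad J=\eta+\iota,\qquad \eta_j=\eta+(1-j/n)\iota,\qquad\lambda_j=\frac1{n\eta_j}.
\]
On a bulk interval, $\iota\ge c_0>0$ for $\eta\le1$. With $r_j=n^{-1/2}\Sigma^{1/2}\mathbf x_j$, define
\[
R_j=\Big(\sum_{l\le j}r_lr_l^*+(1-\tfrac jn)b\Sigma-z\Big)^{-1},\qquad R_j^\circ=\big(R_j^{-1}-r_jr_j^*\big)^{-1}.
\]
Thus $R_0=(b\Sigma-z)^{-1}=-\mathbf H/z$ and $R_n=(\hat\Sigma_n-z)^{-1}$. Equation \eqref{MPeq} reads $1/b=1+\frac1n\tr\Sigma R_0$.

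For $R\in\{R_j,R_j^\circ\}$ we have $\im R=R^*(\eta+(1-j/n)\iota\Sigma)R$, and the same with $R$ and $R^*$ exchanged. Since $\Sigma\le I$,
\begin{equation}\label{ward}
\|\Sigma^{1/2}Rw\|^2,\ \|\Sigma^{1/2}R^*w\|^2\le\eta_j^{-1}\im w^*Rw .
\end{equation}
For $j=0$, summing over the columns $w$ of $\Sigma^{1/2}$ gives
\begin{equation}\label{Abound}
\tfrac1n\|A(z)\|_F^2\le\iota/J<1,\qquad |b-1|=\tfrac1n|\tr A(z)|\le\sqrt{p/n}.
\end{equation}
So $b$ is bounded, $J\lesssim1$ for $\eta\le1$, and $\Gamma_n$ is bounded on $\{|\im z_1|=|\im z_2|=\eta\}$ uniformly in $n$.

In step $j$ we omit the index $j$ and write $x=\mathbf x_j$ and
\begin{gather*}
W=\Sigma^{1/2}R^\circ\Sigma^{1/2},\qquad u=\Sigma^{1/2}R^\circ e_q,\qquad v=\Sigma^{1/2}R^{\circ*}e_q,\qquad c=R^\circ_{qq},\\
Z=\frac bnW,\qquad\Theta=\frac b{nc}\,uv^*,\qquad\sigma=\|Z\|_F,\qquad\te=b-1+\tr Z,\\
\theta=x^*\Theta x,\qquad\gamma=x^*Zx-\tr Z,\qquad D=1+\te+\gamma=b\,(1+r^*R^\circ r).
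\end{gather*}
The quantities in the first two lines depend only on $\mathbf x_1,\dots,\mathbf x_{j-1}$. From \eqref{ward},
\begin{equation}\label{basic}
\|Z\|+\|\Theta\|_*\lesssim\lambda,\qquad\|Zx\|^2,\ \|Z^*x\|^2\le|b|\lambda|D|,\qquad\sigma^2\le\lambda(\iota+|b||\te|).
\end{equation}
Comparison with an integral shows, for $1/n\le\eta\le1$, $k>1$ and $0<\delta\le1$, that
\begin{equation}\label{sums}
J\sum_{l\le j}\lambda_l^k\lesssim\lambda_j^{k-1},\qquad\sum_{l\le n}\lambda_l^{1-\delta}\lesssim n^\delta J^{\delta-1}.
\end{equation}

\subsection{Main steps in the proof of Theorems \ref{main} and \ref{bulk}}
Let $P_t$ be the Poisson kernel, and extend $G_{n,q}$ to $\C^+$ by $G_{n,q}(E+i\eta)=(P_\eta*G_{n,q})(E)$. Lemma \ref{centre} below shows that $|G_{n,q}|\le1$. We approximate this function by means of the martingale
\[
L(z)=-\sum_{j=1}^n(\mathbf x_j^*\Theta_j\mathbf x_j-\tr\Theta_j).
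\]
It is analytic, and bounded on each half-plane $\{\im z\ge\eta\}$. By \eqref{basic} and \eqref{sums},
\begin{equation}\label{L2}
\E|L(z)|^2\lesssim(n\eta J)^{-1}\qquad(1/n\le\eta\le1).
\end{equation}
For $k\in L^1(\R)$ set
\[
\Xi_n(k,\eta)=\sqrt n\int k(E)\,G_{n,q}(E+i\eta)\,dE,\qquad L_n(k,\eta)=\frac{\sqrt n}\pi\int k(E)\im L(E+i\eta)\,dE .
\]
The next three results are proved in Sections \ref{s:lin}--\ref{s:clt}. They assume (A1) and (A2).

\begin{proposition}\label{lin}
Fix $\delta\in(0,1]$ and $c_0>0$. Let $\eta\le1$, and suppose that $\delta=1$ or $\iota\ge c_0$. There is $c_*>0$ such that $\Psi:=(n\eta^{1+\delta})^{-1}\le c_*$ implies
\[
\E\big|\pi G_{n,q}(z)-\im L(z)\big|\lesssim\Psi+(n\eta)^{-3/4}J^{-1/4}.
\]
\end{proposition}

\begin{proposition}\label{rough}
Let $1<r<\infty$, $\rho=(1+1/r)/2$ and $N(k)=\|k\|_1+\|k\|_r$. Then $\|L_n(k,\eta)\|_{[2]}\lesssim N(k)\eta^{-\rho}$ for $\eta\le1$.
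\end{proposition}

\begin{proposition}\label{clt}
Fix $\eta\in(0,1]$ and $f_l'\in L^1$, and form $L_n(f_l',\eta)$ with the index $q_l$. The covariance matrix of $(L_n(f_l',\eta))_l$ is $V_n^\eta+o(1)$. Under (A3), the distance between the law of this vector and $\mathcal N_m(0,V_n^\eta)$ tends to zero.
\end{proposition}

\paragraph{Step 1: Localization.}
Suppose that $p/n\to y>0$ and $n^{-2}\sum_{i,j}\E|x_{ij}|^41(|x_{ij}|>\epsilon\sqrt n)\to0$ for all $\epsilon>0$. Then the extreme eigenvalues of $\mathbf X_n\mathbf X_n^*/n$ converge in probability to $(1+\sqrt y)^2$ and $(1-\sqrt y)_+^2$; see \cite[Sections 9.7 and 9.12]{BS10}. The displayed condition follows from (A3). We pass to subsequences and, if $y=0$, append $\epsilon n$ i.i.d.\ rows. With probability tending to one, all four measures in $G_{n,q}$ are then carried by any given neighbourhood of \eqref{interval}. So we may assume that $g=f'$ has compact support. Integration by parts gives $X_n(f,q)=-\sqrt n\int g\,G_{n,q}\,dx$.

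\paragraph{Step 2: Smoothing.}
We may assume $r<\infty$ and $s<1$. Put $h_t=-\partial_tP_t*g$, so that $h_t=P_{t/2}*h_{t/2}$. There is a decomposition $h_t=h_t^{(1)}+h_t^{(2)}$ with
\begin{equation}\label{h}
\sup_{t\le1}N(h_t^{(1)})<\infty,\qquad\lim_{\epsilon\to0}\sup_{t\le1}N(h_t^{(1)}-h_{t+\epsilon}^{(1)})=0,\qquad\|h_t^{(2)}\|_1\lesssim t^{s-1},
\end{equation}
where $h_t^{(2)}$ is supported in the bulk interval $\cB$ and is $L^1$-continuous in $t>0$.

Indeed, if $f\in W^{2,r}$, then $h_t=P_t*h$, where $h$ is the Hilbert transform of $f''$. This function lies in $L^r$ and is $O(x^{-2})$ at infinity, so $N(h)<\infty$ and we take $h^{(2)}_t=0$. If $g$ is as in Theorem \ref{bulk}, we take $h^{(2)}_t=h_t1_\cB$. The last bound in \eqref{h} follows from $\int\partial_tP_t=0$ and $|\partial_tP_t(x)|\le(x^2+t^2)^{-1}$. Outside $\cB$, both $h_t$ and $\partial_th_t$ are $O((1+x^2)^{-1})$.

Apply Proposition \ref{lin} with $\delta=1$ and Proposition \ref{rough} when $\Psi\le c_*$, and use $|G_{n,q}|\le1$ otherwise. This gives
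\begin{equation}\label{Xi1}
\E|\Xi_n(k,t)|\lesssim N(k)\,w_n(t),\qquad w_n(t)=\sqrt n\min\{1,(nt^2)^{-1}\}+t^{-\rho}.
\end{equation}
The integrals $\int_0^1w_n\,dt$ are bounded in $n$. In the same way, with \eqref{L2} in place of Proposition \ref{rough}, we get $\E|\Xi_n(k,1)|\lesssim\|k\|_1$. For $k$ supported in $\cB$ and any $\delta\in(0,1]$ we get
\begin{equation}\label{Xi2}
\E|\Xi_n(k,t)|\lesssim\|k\|_1\,t^{-(1+\delta)/2}.
\end{equation}
Since $g=P_1*g+\int_0^1h_t\,dt$, and likewise for $P_\epsilon*g$,
\[
-X_n(f,q)-\Xi_n(g,\epsilon)=\Xi_n(g-P_\epsilon*g,1)+2\int_0^{1/2}\Xi_n(h_t-h_{t+\epsilon},t)\,dt .
\]
Choose $\delta<2s-1$ in \eqref{Xi2}. Then \eqref{h}--\eqref{Xi2} and dominated convergence give
\begin{equation}\label{smooth}
\lim_{\epsilon\to0}\sup_n\E|X_n(f,q)+\Xi_n(g,\epsilon)|=0 .
\end{equation}

\paragraph{Step 3: The covariance.}
Because $\im L$ is harmonic, $L_n(g,\eta)-L_n(g,\eta')=\int_\eta^{\eta'}L_n(h_{t/2},t/2)\,dt$. Proposition \ref{rough}, \eqref{L2} and \eqref{h} therefore give, for $2/n\le\eta<\eta'\le1$,
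\begin{equation}\label{cauchy}
\|L_n(g,\eta)-L_n(g,\eta')\|_{[2]}\lesssim\eta'^{\,1-\rho}+\eta'^{\,s-1/2},\qquad\|L_n(g,1)\|_{[2]}\lesssim1 .
\end{equation}
Fix $n$, and consider the model with $M$ diagonal blocks equal to $\Sigma_n$, sample size $Mn$, and i.i.d.\ copies of $x_{11}$ as entries. It has the same $\su$, the same $\Gamma_n$ and the same constants in \eqref{cauchy}. By Proposition \ref{clt}, its covariance matrix at height $\eta$ tends to $V_n^\eta$ as $M\to\infty$. Hence $V_n^\eta$ is bounded and Cauchy as $\eta\downarrow0$, uniformly in $n$.

Finally, for fixed $\epsilon$, Proposition \ref{lin} gives $\E|\Xi_n(g,\epsilon)-L_n(g,\epsilon)|=O(n^{-1/4})$. Apply Proposition \ref{clt}, let $\epsilon\to0$ and use \eqref{smooth}. This proves both theorems.\qed

\subsection{Proof of Proposition \ref{lin} (martingale approximation)}\label{s:lin}
Note that $\lambda_j\le\Psi\le c_*$ and $J^{\delta-1}\lesssim1$. The Sherman--Morrison and Woodbury formulas give
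\begin{align}
\tfrac bn\Sigma^{1/2}R_j\Sigma^{1/2}&=Z-Zxx^*Z/D,&(R_j)_{qq}/c&=1-\theta/D,\label{up}\\
\tfrac bn\Sigma^{1/2}R_{j-1}\Sigma^{1/2}&=Z(I+Z)^{-1},&(R_{j-1})_{qq}/c&=1-\tr\Theta+O(\lambda^2).\label{down}
\end{align}

\paragraph{Step 1: The trace.}
Put $\varepsilon_j=b-1+\frac bn\tr\Sigma R_j$, so that $\varepsilon_0=0$. Let $T=\min\{j:|\varepsilon_j|>\vartheta J\}$ for a small constant $\vartheta$, and let $\mu_j=\lambda_j(nJ\lambda_j)^\delta\ge\lambda_j$. We claim that
\begin{equation}\label{trace}
Y_j:=\E|\varepsilon_{j\wedge T}|\lesssim\mu_j,\qquad\PR(T\le n)\lesssim\Psi .
\end{equation}
By \eqref{down}, $|\te-\varepsilon_{j-1}|\le2\sigma^2$. Insert this in the last bound of \eqref{basic}. If $\vartheta$ and then $c_*$ are small enough, we obtain on $\{j\le T\}$
\begin{equation}\label{good}
|\te|\le2\vartheta J\le\tfrac18,\qquad\sigma^2\le2J\lambda,\qquad\frac{\sigma^2}{|1+\te|}\le(1+\delta)J\lambda .
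\end{equation}
The following rearrangement avoids a lower bound on $|D|$; a similar one is used in \cite{Sh}:
\[
w:=\frac{x^*Z^2x}D-\frac{\tr Z^2}{1+\te}=\frac1{1+\te}\Big(x^*Z^2x-\tr Z^2-\gamma\,\frac{x^*Z^2x}D\Big).
\]
By \eqref{basic}, $|x^*Z^2x/D|\lesssim\lambda$, and so $\E_{j-1}|w|^2\lesssim\lambda^2\sigma^2$. Moreover $\E_{j-1}w=-(1+\te)^{-1}\E_{j-1}[\gamma w]=O(\lambda\sigma^2)$. From \eqref{up} and \eqref{down},
\[
\varepsilon_j-\varepsilon_{j-1}=\frac{\te\tr Z^2}{1+\te}-(w-\E_{j-1}w)+O(\lambda\sigma^2).
\]
We sum up to $j\wedge T$ and use \eqref{good} and \eqref{sums}. The martingale part has $L^2$ norm $\lesssim(J\sum_{l\le j}\lambda_l^3)^{1/2}\lesssim\lambda_j$. The errors sum to $O(J\sum_{l\le j}\lambda_l^2)=O(\lambda_j)$. Thus
\[
Y_j\le C\lambda_j+\sum_{l\le j}(1+\delta)J\lambda_lY_{l-1}.
\]
Now $1+J\lambda_l\le(1+1/n)(1+\iota\lambda_l)=(1+1/n)\lambda_l/\lambda_{l-1}$. Bernoulli's inequality, the discrete Gronwall lemma and \eqref{sums} yield
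\[
Y_j\lesssim\lambda_j+\sum_{l\le j}J\lambda_l^2(\lambda_j/\lambda_l)^{1+\delta}\lesssim\mu_j .
\]
Finally, $\PR(T\le n)\le Y_n/(\vartheta J)\lesssim\Psi$. This proves \eqref{trace}.

\paragraph{Step 2: The argument of the diagonal entry.}
The numbers $(R_j)_{qq}$ and $c_j$ lie in $\C^+$. So \eqref{up} and \eqref{down} give, with principal arguments,
\begin{equation}\label{tele}
\arg(R_n)_{qq}-\arg(R_0)_{qq}-\im L=\sum_{j}\Big[\arg\Big(1-\frac{\theta_j}{D_j}\Big)+\im\theta_j+O(\lambda_j^2)\Big].
\end{equation}
On $\{T\le n\}$ the left side is at most $\pi+|L|$ in modulus. By \eqref{L2} and \eqref{trace}, this event contributes $O(\Psi)$ to its $L^1$ norm.

On the complement we may insert $1(j\le T)$ in the sum. We then use Lemma \ref{step} below, together with the von Bahr--Esseen bound $\E|\sum\chi_j|^{4/3}\lesssim\sum\E|\chi_j|^{4/3}$ for martingale differences. By \eqref{trace} and \eqref{good}, the contribution is at most a constant times
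\[
\sum_j\lambda_j\mu_j+J^{3/4}\sum_j\lambda_j^{7/4}+\Big(J^{2/3}\sum_j\lambda_j^2\Big)^{3/4}\lesssim\Psi+\lambda_n^{3/4}J^{-1/4}.
\]
By Lemma \ref{centre}, $\pi G_{n,q}(z)=\arg(R_n)_{qq}-\arg(R_0)_{qq}+O(\Psi)$, which completes the proof.\qed

\subsection{Proof of Proposition \ref{rough} (rough weights)}
Let $Q_j=\int k(E)\Theta_j(E+i\eta)\,dE$. Then $\|Q_j\|_*\lesssim\|k\|_1/(n\eta)$. By Schur's formula,
\[
\Theta_j=\tfrac bn\Sigma^{1/2}(R_j^\circ-R_j')\Sigma^{1/2},
\]
where $R_j'$ is the inverse of the $q$th minor of $(R^\circ_j)^{-1}$, padded with zeros.

For a unit vector $w$, the functions $w^*R_j^\circ w$ and $w^*R_j'w$ are analytic on $\C^+$, have nonnegative imaginary part, and are bounded by $1/\im z$. They are therefore Stieltjes transforms of measures of mass at most one. By Minkowski's inequality, their norms in $L^{r/(r-1)}(\R+i\eta)$ are $\lesssim\eta^{-1/r}$. H\"older's inequality gives $\|Q_j\|\lesssim\|k\|_r\,\eta^{-1/r}/n$. Consequently
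\[
\E L_n(k,\eta)^2\lesssim n\sum_j\E\|Q_j\|_F^2\le n\sum_j\E\big[\|Q_j\|_*\|Q_j\|\big]\lesssim\|k\|_1\|k\|_r\,\eta^{-1-1/r}.\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{clt} (Gaussian limit at a fixed height)}\label{s:clt}
In this subsection constants may depend on the fixed spectral parameters. The symbol $O_1$ denotes a bound in $L^1(\PR)$ that is uniform in $j$. Parameters in $\C^-$ are handled by taking adjoints.

Put $\beta=b/D$. Since $\im(zR^\circ)\ge0$, we have $|\beta|\le|z|/\eta$. Also $\beta-b=-\beta(\te+\gamma)$, so \eqref{trace} with $\delta=1$ gives $\E|\beta-b|^2\lesssim1/n$. In operator norm, $R_{j-1}-R^\circ=O(1/n)$ and
\begin{equation}\label{incr}
R_j-R_{j-1}=-\beta R^\circ rr^*R^\circ+\tfrac bnR^\circ\Sigma R^\circ+O(n^{-2}).
\end{equation}
Let $\hat W_j,\hat u_j,\hat v_j,\hat c_j$ be defined like $W,u,v,c$, with $R_j$ in place of $R_j^\circ$.

\paragraph{Step 1: Coordinates.}
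By \eqref{incr},
\[
\hat u_j-\hat u_{j-1}=-\tfrac bn(Wxx^*u-Wu)-\tfrac{\beta-b}nWxx^*u+O(n^{-2}).
\]
From \eqref{off} we get $\E\|Wx\|_{\ell^4}^4\lesssim n$, and hence $\E\|Wxx^*u\|_{\ell^4}^2\lesssim\sqrt n$. Martingale differences in $\ell^4$ satisfy $\E\|\sum d_j\|_{\ell^4}^2\lesssim\sum\E\|d_j\|_{\ell^4}^2$, because $\ell^4$ is $2$-smooth \cite{Pi}. Thus $\|\hat u_j-\hat u_0\|_{\ell^4}=O_1(n^{-1/4})$, and likewise for $\hat v_j$. The scalar version gives $\hat c_j-\hat c_0=O_1(n^{-1/2})$. Since $|\hat c_0|\gtrsim1$ and $\|n\Theta_j\|_*\lesssim1$, we conclude that
\begin{equation}\label{diag}
\max_j\E\sum_i\big|(n\Theta_j-B_q)_{ii}\big|^2\to0 .
\end{equation}

\paragraph{Step 2: Inner products.}
Subscripts $1$ and $2$ on $b,\beta,W,u,v$ now refer to $(z_1,q_1)$ and $(z_2,q_2)$. Consider the bounded sequences
\[
a_j=\tfrac{b_1b_2}n\tr\hat W_j(z_1)\hat W_j(z_2),\qquad K_j=\hat v_j(z_1)^*\hat u_j(z_2),
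\]
with $a_0=a$. Expand their increments by \eqref{incr}. The terms containing one increment are martingale differences of $L^2$ norm $O(1/n)$, up to errors $O_1(n^{-3/2})$. Up to $O_1(n^{-2})$, the products of two increments are, respectively,
\[
\frac{b_1b_2\beta_1\beta_2}n\,\frac{x^*W_1W_2x}n\,\frac{x^*W_2W_1x}n\qquad\text{and}\qquad\frac{\beta_1\beta_2}n\,\frac{x^*W_1W_2x}n\,(v_1^*x)(x^*u_2).
\]
Each $\beta_l$ is bounded and within $O(n^{-1/2})$ of $b_l$ in $L^2$. Each form $x^*Cx/n$ above is within $O(n^{-1/2})$ of $\tr C/n$ in $L^2$. Summing over the steps, we find
\[
a_j=a_0+\frac1n\sum_{l<j}a_l^2+O_1(n^{-1/2}),\qquad K_j=K_0+\frac1n\sum_{l<j}a_lK_l+O_1(n^{-1/2}).
\]
By \eqref{Abound}, $|a|$ is bounded away from one. Gronwall's lemma gives $a_j=a/(1-aj/n)+O_1(n^{-1/2})$ and
\[
K_j=K_0/(1-aj/n)+O_1(n^{-1/2}).
\]
Now replace $a_j$ by $\frac{|\alpha|^2b_1b_2}n\tr\hat W_j(z_1)\hat W_j(z_2)^\top$, and $K_j$ by $\hat u_j(z_2)^\top\hat u_j(z_1)$ or $\hat v_j(z_1)^*\overline{\hat v_j(z_2)}$. Each product of two increments then contains one form $x^\top Cx$ and one form $x^*C'\bar x$, with means $\alpha\tr C$ and $\bar\alpha\tr C'$. So the same formulas hold with $\tilde a$ in place of $a$.

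The traces $\tr\Theta(z_1)\Theta(z_2)$ and $\tr\Theta(z_1)\Theta(z_2)^\top$ each contain two such inner products, and $\int_0^1(1-ta)^{-2}dt=(1-a)^{-1}$. With \eqref{quad} and \eqref{diag} we obtain
\[
n\sum_j\E_{j-1}\prod_{l=1,2}\big(\mathbf x_j^*\Theta_j(z_l)\mathbf x_j-\tr\Theta_j(z_l)\big)-\Gamma_n(z_1,z_2)\to0\quad\text{in }L^1 .
\]
Both terms are bounded uniformly in $\re z_1$ and $\re z_2$. By dominated convergence, the conditional covariance of $(L_n(f_l',\eta))_l$ differs from $V_n^\eta$ by $o(1)$ in $L^1$.

\paragraph{Step 3: The Lindeberg condition.}
A real linear combination of the $L_n(f_l',\eta)$ has the form $n^{-1/2}\sum_j(\mathbf x_j^*Q_j\mathbf x_j-\tr Q_j)$, with predictable Hermitian $Q_j$ and $\|Q_j\|_*\le C$. By \eqref{diag}, there are deterministic real $d_i$ with $\sum|d_i|\le C$ and $\max_j\E\sum_i|(Q_j)_{ii}-d_i|^2\to0$.

Split each summand into three parts. The off-diagonal part is bounded in $L^4$ by \eqref{off}. The part $\sum_i((Q_j)_{ii}-d_i)(|x_{ij}|^2-1)$ tends to zero in $L^2$. For the third part, let $\phi(t)=(|t|-\epsilon\sqrt n)_+^2$. Jensen's inequality and (A3) give
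\[
\frac1n\sum_j\E\,\phi\Big(\sum_id_i(|x_{ij}|^2-1)\Big)\le\max_i\frac1n\sum_j\E\,\phi\big(C(|x_{ij}|^2-1)\big)\to0 .
\]
So the Lindeberg condition holds. The martingale CLT \cite[Corollary 3.1]{HH} applies along every subsequence on which $V_n^\eta$ converges.\qed

\subsection{Proof of Theorem \ref{sharp}}
\paragraph{Part (a).}
Here $X_n(f,q)=n^{-1/2}\sum_j(|x_{qj}|^2-1)$, and the summands have equal variances. If $\nu_4=1$, then (A3) is trivial. Otherwise apply Feller's converse to Lindeberg's theorem to the row that attains the maximum in (A3).

\medskip
For (b) and (c), write $X_n[g]=-\sqrt n\int g\,G_{n,1}\,dx$. This is a continuous linear map from each Banach space used below into $L^0(\PR)$. If $(X_n[g])_n$ were tight for every $g$, these maps would be equicontinuous by the Banach--Steinhaus theorem \cite[Theorem 2.6]{Ru}. It therefore suffices to find $g_n\to0$ such that $X_n[g_n]$ does not tend to zero in probability.

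\paragraph{Part (b).}
Let $\delta$ be small, let $K$ be large depending on $\delta$, and put $k=\lfloor\sqrt n/K\rfloor$. Fix an orthogonal $k\times k$ matrix $O$ whose first row is constant. For $t\in\{\pm1\}^k$ set
\[
\sigma_l=3+(l+\delta t_l)/k,\qquad\Sigma^t=O\operatorname{diag}(\sigma_1,\dots,\sigma_k)O^\top\oplus I_{p-k}.
\]
The eigenvalues $\sigma_l'$ of the minor of the first block are the zeros of $m(\omega)=\frac1k\sum_l(\sigma_l-\omega)^{-1}$. Let $k/4\le i\le3k/4$ and $\omega=3+(i+v)/k$ with $|v|\le\delta/2$. Pairing the terms $l=i\pm d$ gives
\begin{equation}\label{pole}
m(\omega)=(\delta t_i-v)^{-1}+O(1),
\end{equation}
with an absolute constant. For small $\delta$, this window contains no $\sigma_l$ or $\sigma_l'$, and $t_im\ge1$ on it. By interlacing, $\#\{\sigma_l<\omega\}-\#\{\sigma_l'<\omega\}=1(t_i=-1)$.

We next compute the centering. With $\omega=-1/\su$, the right side of \eqref{MPeq} becomes
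\[
\psi(\omega)+\frac1n\sum_l\frac{\sigma_l\omega}{\omega-\sigma_l},\qquad\text{where }\ \psi(\omega)=\omega+\frac{p-k}n\,\frac\omega{\omega-1}.
\]
For the minor, replace $\sigma_l$ by $\sigma_l'$. On $[3,4]$ we have $7/8\le\psi'\le1$. For $|v|\le\delta/4$, the added sum is $O_\delta(K^{-2}/k)$ and its derivative is $O_\delta(K^{-2})$ in both cases. This follows from \eqref{pole}, from interlacing, and from $\sum(\omega-\sigma_l')^{-1}-\sum(\omega-\sigma_l)^{-1}=m'/m$.

For large $K$, both functions thus have positive derivative on $\{|v|\le\delta/4\}$. Their ranges there contain the interval $U_i=\psi(\{|v|\le\delta/8\})$, which does not depend on $t$. By \cite[Theorem 4.2]{SC}, a value $x$ attained at a point $\omega$ with positive derivative lies outside the support, and $\su(x)=-1/\omega$. Then $b=x/\omega>0$. The imaginary part of \eqref{pot} below shows that $pF^{y_n,H_n}(x)$ is the number of population eigenvalues below $\omega$, and likewise for the minor. Therefore
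\[
G_{n,1}=\xi-1(t_i=-1)\ \text{ on }U_i,\qquad\text{where }\ \xi=pF^{\hat\Sigma_n}-(p-1)F^{\hat\Sigma_n^{(-1)}}\in\{0,1\}.
\]
Let $\phi_i$ be the tent function on $U_i$ with slopes $\pm1$, and put $g^t=-\sum_it_i\phi_i$. Under $\Sigma^t$,
\[
X_n[g^t]=\sqrt n\sum_i\int\phi_i\,1\{\xi\ne1(t_i=-1)\}\,dx\in[0,C],
\]
because $\sum_i\int\phi_i\asymp1/k\asymp n^{-1/2}$.

We bound the mean from below by Assouad's method \cite[Section 2.7]{Ts}. Let $t$ and $t'$ differ only at $i$, with $t_i=1$, and let $\sigma,\sigma'$ be the two values of $\sigma_i$. The two laws of the sample have Hellinger affinity
\[
\varrho=\big(2\sqrt{\sigma\sigma'}/(\sigma+\sigma')\big)^{n/2}\ge e^{-CK^2}.
\]
Hence $\PR_t(\xi(x)=1)+\PR_{t'}(\xi(x)=0)\ge\varrho^2/2$ for every $x$. Averaging over $t$, we find $t=t(n)$ with $\E_tX_n[g^t]\ge c>0$. Take $\Sigma_n=\Sigma^{t(n)}$ and $g_n=g^{t(n)}$. As $X_n[g_n]$ is bounded, it does not tend to zero in probability.

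On the other hand, $|g_n(x)-g_n(x')|\le\min\{|x-x'|,Cn^{-1/2}\}$. So $g_n\to0$ in the Banach space of functions vanishing outside $[3,6]$ with norm $\sup|g(x)-g(x')|/\varpi(|x-x'|)$.

\paragraph{Part (c).}
Fix $k$, put $\sigma_l=3+l/k$, and let $\Sigma=S\oplus0$ with $S=O\operatorname{diag}(\sigma_l)O^\top$. Choose a smooth $g_k$ supported in $[2,5]$ with $\|g_k'\|_1=2$, such that $g_k(\sigma_l)=1$ for $l\le k/2$ and $g_k(\sigma_i')=0$ for $i>k/2$. By the delta method, $X_n[g_k]$ minus a constant is asymptotically normal with variance
\[
2\tr(\Delta S)^2\ge\|\Delta\|_F^2,\qquad\Delta=g_k(S)-0\oplus g_k(S^{(-1)}).
\]
Let $w_l$ and $w_i'$ be unit eigenvectors of $S$ and of its padded minor. Then $w_i'$ is proportional to $(S-\sigma_i')^{-1}e_1$. As in \eqref{pole}, $\sigma_i'$ has distance $\gtrsim1/k$ from all $\sigma_l$ when $k/2<i<2k/3$. For such $i$ and for $l\le k/2$,
\[
\langle w_l,\Delta w_i'\rangle^2=\langle w_l,w_i'\rangle^2=\frac{(\sigma_l-\sigma_i')^{-2}}{\sum_j(\sigma_j-\sigma_i')^{-2}}\gtrsim\frac1{(i-l+1)^2}.
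\]
Summing gives $\|\Delta\|_F^2\gtrsim\log k$. If $k=k_n\to\infty$ slowly enough, then $\PR(|X_n[g_{k_n}]|\le(\log k_n)^{1/4})\to0$. But $(\log k_n)^{-1/4}g_{k_n}\to0$ in $W_0^{1,1}([2,5])$.\qed

\section{Auxiliary results}
The first lemma identifies the centering.

\begin{lemma}\label{centre}
We have $|G_{n,q}|\le1$. Under the assumptions of Proposition \ref{lin},
\[
\pi G_{n,q}(z)=\arg(R_n)_{qq}-\arg(R_0)_{qq}+O(\Psi).
\]
\end{lemma}
\begin{proof}
The Poisson extension of a distribution function $F$ is $-\pi^{-1}\im\int\log(x-z)\,dF(x)$. By Cramer's rule and interlacing, the random part of $\pi G_{n,q}(z)$ is $\arg(R_n)_{qq}\in(0,\pi)$.

For $s\in[0,1]$, let $\nu_s=(1-s)pH_n+s(p-1)H_{nq}$. Let $F_s$ be the Mar\v cenko--Pastur law with parameters $(p-s)/n$ and $\nu_s/(p-s)$, and let $b_s,\iota_s$ be the corresponding values of $b,\iota$. Define
\[
U(s,b)=\int\log(bt-z)\,d\nu_s(t)+n(b-1-\log b).
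\]
Equation \eqref{MPeq} says that $\partial_bU(s,b_s)=0$. Comparing derivatives in $z$ and limits as $z\to i\infty$, we get
\begin{equation}\label{pot}
U(s,b_s)=(p-s)\int\log(x-z)\,dF_s(x).
\end{equation}
As in \eqref{Abound}, $\frac{|b_s|^2}n\int t^2|b_st-z|^{-2}d\nu_s\le\iota_s/(\eta+\iota_s)$. Hence $|b_s^2\,\partial_b^2U|\ge n\eta/(\eta+\iota_s)$, and $b_s$ is differentiable in $s$. Moreover,
\[
\partial_sU=\ell(b):=\log\big((b\Sigma-z)^{-1}\big)_{qq}.
\]
The branch is the principal one, as is seen at $b=0$. So the deterministic part of $\pi G_{n,q}(z)$ is $-\int_0^1\im\ell(b_s)\,ds\in(-\pi,0)$. This proves $|G_{n,q}|\le1$.

The argument for \eqref{ward} gives $|\ell'(b_s)|\le(\eta+\iota_s)^{-1}$. Since $\partial_sb_s=-\ell'(b_s)/\partial_b^2U$,
\[
|\partial_sb_s|\lesssim\frac1{n\eta},\qquad|\partial_s\ell(b_s)|\lesssim\frac1{n\eta(\eta+\iota_s)}.
\]
The last bound is $O(\Psi)$ if $\delta=1$. If $\iota\ge c_0$, the first bound gives $\iota_s\ge c_0/2$ for small $c_*$, and the last bound is again $O(\Psi)$. Finally, $\im\ell(b_0)=\arg(R_0)_{qq}$.
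\end{proof}

The second lemma controls a single step. With only four moments, the denominator $D$ is occasionally close to zero. Up to a negligible probability, this is caused by one large coordinate, whose size then bounds $1/|D|$.

\begin{lemma}\label{step}
In the setting of Section \ref{s:lin}, on $\{j\le T\}$ there is a function $\chi$ of $\mathbf x_1,\dots,\mathbf x_j$ with $\E_{j-1}\chi=0$, $\E_{j-1}|\chi|^{4/3}\lesssim(\lambda\sigma)^{4/3}$ and
\[
\E_{j-1}\big|\arg(1-\theta/D)+\im\theta-\im\chi\big|\lesssim\lambda|\te|+\lambda\sigma^{3/2}+\lambda\mu_j .
\]
\end{lemma}
\begin{proof}
All expectations are with respect to $x$. Recall from \eqref{good} that $|\te|\le1/8$ and $\sigma^2\le2J\lambda\lesssim\lambda$. Let $\varphi(\gamma)=\min\{|\gamma|,|\gamma|^2\}$. For all $\zeta\ne1$ we have $|\arg(1-\zeta)+\im\zeta|\lesssim|\zeta|^2$ and $|\arg(1-\zeta)|\lesssim\min\{1,|\zeta|\}$. If $|\gamma|\le1/2$, then $1/D=1-\gamma+O(|\te|+|\gamma|^2)$. Therefore
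\begin{equation}\label{taylor}
\big|\arg(1-\theta/D)+\im\theta-\im(\theta\gamma)\big|\lesssim|\theta|^2+|\theta||\te|+|\theta|\varphi(\gamma)+\mathcal R,
\end{equation}
where $\mathcal R=1(|\gamma|>1/2)\min\{1,|\theta/D|\}$. By \eqref{basic}, $\E|\theta|^2\lesssim\lambda^2$.

\emph{The terms $\theta\gamma$ and $|\theta|\varphi(\gamma)$.}
Write $\theta=\theta_o+\sum_i\Theta_{ii}|x_i|^2$. Then $\|\theta_o\|_{[4]}\lesssim\lambda$ by \eqref{off}, and $\sum_i|\Theta_{ii}|\lesssim\lambda$. Let $\gamma_i$ be the sum of the centred terms of $\gamma$ that do not involve $x_i$. Then $\|\gamma_i\|_{[2]}\lesssim\sigma$ and $\|\gamma-\gamma_i\|_{[2]}\lesssim\|Z\|\lesssim\lambda$. Set
\[
\chi=\theta_o\gamma-\E[\theta_o\gamma]+\sum_i\Theta_{ii}|x_i|^2\gamma_i .
\]
This variable is centred, and H\"older's inequality gives $\|\chi\|_{[4/3]}\lesssim\lambda\sigma$. By \eqref{quad}, $|\E\theta_o\gamma|\lesssim\|\Theta\|_*\|Z\|\lesssim\lambda^2$. Hence $\E|\theta\gamma-\chi|\lesssim\lambda^2$.

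For $\theta_o$ we use $\varphi(\gamma)\le|\gamma|^{3/2}$. For the $i$th diagonal term we use $\varphi(\gamma)\le4|\gamma_i|^2+2|\gamma-\gamma_i|$. Together these give $\E|\theta|\varphi(\gamma)\lesssim\lambda\sigma^{3/2}+\lambda^2$.

\emph{The term $\mathcal R$ when $\delta=1$.}
Let $d_i=Z_{ii}(|x_i|^2-1)$, $S_k=\sum_{i\le k}d_i$ and $\mathcal E_i=\{|d_i|>1/8\}$. Suppose that $|\gamma|>1/2$ and that no $\mathcal E_i$ occurs. Then either the off-diagonal part of $\gamma$ exceeds $1/8$ in modulus, or $|S_p|>3/8$.

The first event has probability $\lesssim\sigma^4$ by \eqref{off}. For the second we follow Hoffmann-J\o rgensen. At the first $k$ with $|S_k|>1/8$ we have $|S_k|\le1/4$, and so $|S_p-S_k|>1/8$. Independence and Kolmogorov's inequality bound the probability by $C\sigma^4$.

On $\mathcal E_i$ we have $|Z_{ii}||x_i|^2\ge1/8$, and hence $\lambda|x_i|^2\gtrsim1$. Put $\zeta_i=x^*Z(x-x_ie_i)-\tr Z$. Then
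\[
\E[|\zeta_i|^2\mid x_i]\lesssim\sigma^2+\lambda^2|x_i|^2,\qquad D=1+\te+\zeta_i+x_i\,x^*Ze_i .
\]
If $|\zeta_i|\le1/2$, then \eqref{basic} gives $3/8\le|D|+C|x_i|\sqrt{\lambda|D|}$. On $\mathcal E_i$ this implies
\[
1/|D|\lesssim\lambda|x_i|^2 .
\]
Further, $|\theta|\le x^*\Pi x$ with $\Pi=|b|(uu^*+vv^*)/(2n|c|)$, and $\tr\Pi\lesssim\lambda$. So $\E[|\theta|\mid x_i]\lesssim\lambda+\Pi_{ii}|x_i|^2$. Combining these bounds,
\begin{align*}
\E[\mathcal R1_{\mathcal E_i}]&\lesssim\E\Big[1_{\mathcal E_i}\big(\sigma^2+\lambda^2|x_i|^2+\lambda\Pi_{ii}|x_i|^4\big)\Big]\\
&\lesssim\sigma^2|Z_{ii}|^2+\lambda^2|Z_{ii}|+\lambda\Pi_{ii}.
\end{align*}
Since $\sum_i|Z_{ii}|\le\sqrt p\,\sigma\lesssim nJ\lambda$, we obtain $\E\mathcal R\lesssim\sigma^4+\lambda^2nJ\lambda+\lambda^2\lesssim\lambda\mu_j$.

\emph{The term $\mathcal R$ when $\iota\ge c_0$.}
The matrix $C=|b|\im W/n$ is nonnegative, with $\|C\|_F\le\sigma$ and $|D|\ge x^*Cx$. For small $\vartheta$, we have $\tr C\ge\iota/|b|-|\te|\gtrsim1$. The off-diagonal part of $x^*Cx$ exceeds $\tr C/4$ in modulus with probability $\lesssim\sigma^4$.

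The diagonal part is a sum of independent nonnegative variables whose second moments sum to $O(\sigma^2)$. By the one-sided exponential bound for such sums, it is below $\frac34\tr C$ with probability at most $e^{-c/\sigma^2}\lesssim\sigma^4$. Outside these two events $|D|\gtrsim1$. Therefore $\E\mathcal R\lesssim\sigma^4+\E|\theta|\varphi(\gamma)$.

In both cases, \eqref{taylor} gives the assertion.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BS04} Z. D. Bai and J. W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32 (2004), 553--605.
\bibitem{BS10} Z. D. Bai and J. W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}, 2nd ed. Springer, 2010.
\bibitem{CE} G. Cipolloni and L. Erd\H os. Fluctuations for differences of linear eigenvalue statistics for sample covariance matrices. \emph{Random Matrices Theory Appl.} 9 (2020), 2050006.
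\bibitem{DD} N. D\"ornemann and H. Dette. A CLT for the difference of eigenvalue statistics of sample covariance matrices. arXiv:2306.09050.
\bibitem{ES} L. Erd\H os and D. Schr\"oder. Fluctuations of rectangular Young diagrams of interlacing Wigner eigenvalues. \emph{Int. Math. Res. Not.} (2018); arXiv:1608.05163.
\bibitem{FMPW} Z. Fan, R. Ma, E. Paquette and Z. Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.
\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.
\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017), 257--352.
\bibitem{LLW} W. Li, Z. Li and Q. Wang. On eigenvector statistics of large-dimensional sample covariance matrices with applications. arXiv:2610.12928.
\bibitem{MM} R. Ma and T. Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.
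\bibitem{MP} V. A. Mar\v cenko and L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Math. USSR Sb.} 1 (1967), 457--483.
\bibitem{NY} J. Najim and J. Yao. Gaussian fluctuations for linear spectral statistics of large random covariance matrices. \emph{Ann. Appl. Probab.} 26 (2016), 1837--1887.
\bibitem{PZ} G. M. Pan and W. Zhou. Central limit theorem for signal-to-interference ratio of reduced rank linear receiver. \emph{Ann. Appl. Probab.} 18 (2008), 1232--1270.
\bibitem{Pi} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.} 22 (1994), 1679--1706.
\bibitem{Ru} W. Rudin. \emph{Functional Analysis}, 2nd ed. McGraw-Hill, 1991.
\bibitem{Sh} M. Shcherbina. Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. arXiv:1101.3249.
\bibitem{SC} J. W. Silverstein and S.-I. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54 (1995), 295--309.
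\bibitem{vSW} P. von Soosten and S. Warzel. Random characteristics for Wigner matrices. \emph{Electron. Commun. Probab.} 24 (2019).
\bibitem{Ts} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{Ya} F. Yang. Linear spectral statistics of eigenvectors of anisotropic sample covariance matrices. arXiv:2005.00999.
\end{thebibliography}
\end{document}
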